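\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mass}{\mathfrak m}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\st}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Non-Stein Ball Quotients of Exponent Two]{Scattering Across Short Geodesics and Non-Stein Ball Quotients of Critical Exponent Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we construct a quotient of the complex ball which has critical exponent two, has no cusps and no compact complex curves, and is not a Stein manifold. This disproves a conjecture of Kapovich \cite[Conjecture 10.2]{Kap} for non-elementary groups, in every dimension $m\geq2$. The Poincar\'e series of our group converges at the exponent two. So the recent theorem that exponent less than two implies the Stein property does not extend even to convergent groups at the endpoint.

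We begin with the relevant definitions and earlier results. Give the unit ball $\mathbb B^m\subset\mathbb C^m$ the complex hyperbolic distance $d$, normalized by $\cosh^2d(0,p)=(1-|p|^2)^{-1}$. For a discrete, torsion-free subgroup $\Gamma\subset\PU(m,1)$, put $M_\Gamma=\mathbb B^m/\Gamma$. The \emph{critical exponent} $\delta(\Gamma)$ is the infimum of the numbers $\sigma>0$ for which $\sum_{g\in\Gamma}e^{-\sigma d(0,g0)}$ converges. The group is \emph{complex Fuchsian} if it acts cocompactly on an invariant complex geodesic. In that case $\delta(\Gamma)=2$, and $M_\Gamma$ contains a compact curve and is not Stein.

Dey and Kapovich \cite{DK} proved that $M_\Gamma$ is Stein if $\Gamma$ is convex cocompact and $\delta(\Gamma)<2$, and conjectured that the first hypothesis is unnecessary. Sarem \cite{Sar} treated geometrically finite groups, and the general case is proved in the recent preprint \cite{SBQ}.

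For $\delta(\Gamma)=2$, Kapovich's conjecture says that $M_\Gamma$ is Stein unless $\Gamma$ is complex Fuchsian. The convex cocompact case is stated separately in \cite{DK}. Read literally, the conjecture has an elementary exception: a lattice in the three-dimensional Heisenberg group has exponent two and a non-Stein quotient (see the treatment of parabolic groups in \cite{Sar}). This exception cannot occur inside a non-elementary group of exponent two, because such a group has larger exponent than each of its parabolic subgroups \cite{DOP}. Sarem proved that if $\delta(\Gamma)=2$ and $M_\Gamma$ contains a compact curve, then $\Gamma$ is complex Fuchsian. With his other results, this confirms the conjecture for non-elementary geometrically finite groups. We show that it fails for geometrically infinite ones.

For a compact set $K\subset M_\Gamma$, let $\widehat K$ be the set of points $p$ such that $u(p)\leq\max_Ku$ for every continuous plurisubharmonic function $u$ on $M_\Gamma$. This set is contained in the holomorphically convex hull of $K$.

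\begin{theorem}\label{thm.main}
For every $m\geq2$ there is a non-elementary, torsion-free, discrete subgroup $\Gamma\subset\PU(m,1)$ with the following properties.
\begin{itemize}
\item[(a)] Every finitely generated subgroup of $\Gamma$ is free, and every element other than the identity is loxodromic.
\item[(b)] $\delta(\Gamma)=2$ and $\sum_{g\in\Gamma}e^{-2d(0,g0)}<\infty$.
\item[(c)] $M_\Gamma$ carries a strictly plurisubharmonic function. In particular it has no compact analytic subset of positive dimension, and $\Gamma$ is not complex Fuchsian.
\item[(d)] There is a compact set $K\subset M_\Gamma$ such that $\widehat K$ is not compact. In particular $M_\Gamma$ is not holomorphically convex, and is not Stein.
\end{itemize}
\end{theorem}

\begin{remark}
The group is infinitely generated, and $M_\Gamma$ has arbitrarily short closed geodesics. Our construction uses both features. We do not decide the conjecture for finitely generated groups or for manifolds of positive injectivity radius.
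\end{remark}

The estimate behind part (b) has a parallel in scattering theory. Hislop, Perry, and Tang \cite{HPT}, following Graham and Zworski \cite{GZ}, study the Poisson operator $\mathcal P(s)$ for the equation $\Delta u=s(m-s)u$ on a complex manifold with strictly pseudoconvex boundary. At the exceptional value $s=m$ one has $\mathcal P(m)1=1$, and they use this identity to evaluate the scattering operator on constants. On a complex geodesic the exceptional value is $s=1$, and it corresponds to the weight $e^{-2d}$ in the Poincar\'e series. We use the identity $\mathcal P(1)1=1$ to bound the mass that a Riemann surface scatters back through a long collar. In this form it is closely related to Basmajian's identity \cite{Bas}. The Poincar\'e series of $\Gamma$ is then summed as a multiple scattering series.

The manifold is an infinite tower. Each stage begins with a totally geodesic complex curve having one funnel and two cusps. We open the cusps and join them by a holomorphic annulus of large modulus $T$. The annulus runs along a short closed geodesic and bends away from it at one end, by a distance $c$ in suitable coordinates. The next stage is attached along the same geodesic without bending. Its boundary lies very close to the previous curve, so by the maximum principle it lies in the hull of that curve's neighborhood. On the other hand, the total weight of the paths that visit the new stage is only $O(T/c^4)$. Both effects occur when $c=T^{3/10}$.

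The growth of the hull of one compact set through infinitely many stages is also the mechanism of Forn\ae ss's non-Stein union of Stein manifolds \cite{For}. The continuity of Poincar\'e series under the opening of a cusp, which we prove in the form needed here, is modeled on McMullen's work on strong convergence \cite{McM}.

Section \ref{sec.prelim} describes one stage of the tower. Section \ref{sec.scat} contains the scattering estimates, and section \ref{sec.hull} the construction of analytic discs. The theorem is proved in section \ref{sec.proof}. Some coordinate computations are left to Appendix \ref{app}.

\section{Geometric Preliminaries}\label{sec.prelim}

\subsection{The Siegel Domain}

Until the end of section \ref{sec.proof} we take $m=2$ and $G=\PU(2,1)$, and we fix a proper metric $d_G$ on $G$. We use the model
\[
X=\{(w,z)\in\mathbb C^2:h(w,z)>0\},\qquad h(w,z)=\re w-|z|^2,
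\]
with base point $o=(1,0)$. Let $\overline X$ be the closure of $X$ together with the point $\infty$. We identify $\overline X$ with the closed unit ball so that $o$ is the origin. The symbols $\dist$, $|p-p'|$ and $\langle p,p'\rangle$ refer to this identification. Put
\begin{equation}\label{eq.k}
k(p_1,p_2)=\frac1{\cosh^2d(p_1,p_2)}=\frac{4h(p_1)h(p_2)}{|w_1+\overline w_2-2z_1\overline z_2|^2},
\qquad \mass(g)=k(o,go).
\end{equation}
We call $\mass(g)$ the \emph{mass} of $g\in G$. We have $e^{-2d}\leq k\leq4e^{-2d}$. Hence $k(p,gp')\leq C\mass(g)$ for $p,p'$ in a compact subset of $X$. The transformation rule for $1-\langle p,p'\rangle$ \cite[Theorem 2.2.2]{Rud} gives
\begin{equation}\label{eq.product}
\mass(gg')=\frac{\mass(g)\mass(g')}{|1-\langle g'o,g^{-1}o\rangle|^2},
\qquad
|gp-go|^2\leq\frac{2\mass(g)}{|1-\langle p,g^{-1}o\rangle|}\quad(p\in\overline X).
\end{equation}

Let $L=\{z=0\}$, a complex geodesic. Its stabilizer $G_L$ consists of the maps
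\begin{equation}\label{eq.GL}
(w,z)\mapsto\left(\frac{Aw+B}{Cw+E},\frac{\mu z}{Cw+E}\right),
\end{equation}
where $A,E\in\mathbb R$, $B,C\in i\mathbb R$, $AE-BC=1$ and $|\mu|=1$. These maps preserve $|z|^2/\re w$. The involution $\iota(w,z)=(1/w,z/w)$ belongs to $G_L$ and fixes $o$.

\subsection{Fuchsian Models}

Let $2<\kappa<3$ and let $\lambda$ be a root of unity. Put
\[
a(w,z)=(w+i\kappa,\lambda z),\qquad b=\iota b_0\iota,\qquad b_0(w,z)=(w+i\kappa,z).
\]
We call $P=P(\kappa,\lambda)=\langle a,b\rangle$ a \emph{model}. The fixed points of $a$ and $b$ are $\xi_a=\infty$ and $\xi_b=(0,0)$. The region $|\im w|\leq\kappa/2$, $|\im(1/w)|\leq\kappa/2$ is a fundamental domain for $P$ in $L$. Thus $P$ is free on $a,b$, and $L/P$ is a sphere with two cusps and one funnel.

In the form \eqref{eq.GL}, the element $ab$ has $\mu=\lambda$ and trace $A+E=2-\kappa^2$. Its fixed points are $w=is_\pm$, where $s_-<s_+$ are the roots of $s^2-\kappa s+1$, and $is_+$ is attracting. The interval $I$ between them covers the ideal boundary of the funnel, and $ab$ moves $I$ upward. The arcs $g^{-1}I$, for $g\in\langle ab\rangle\backslash P$, are pairwise disjoint.

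A short subarc of $I$ has disjoint $P$-translates, and its harmonic measure in $L$ at $go$ is at least a constant times $\mass(g)$. Therefore
\begin{equation}\label{eq.Pfinite}
\|P\|:=\sum_{g\in P}\mass(g)<\infty .
\end{equation}

\subsection{Opening the Cusps}

Fix a model $P$, and let $q\geq1$ be the order of $\lambda$. For a large parameter $T$, put
\[
\eps=\frac\pi{2T},\qquad c=T^{3/10},\qquad\alpha=T^{-19/20}.
\]
We use only those $T$ for which $\alpha\kappa\in2\pi\mathbb Q$; they form an unbounded set. Constants may depend on $P$ but not on $T$.

Introduce holomorphic \emph{strip coordinates} $(\zeta,y)$ on $X$ by
\[
w=\frac{\tan\eps\zeta}\eps,\qquad z=\frac y{\cos\eps\zeta},\qquad 0<x:=\re\zeta<T .
\]
Define
\[
\theta(x)=\frac{\sin2\eps x}{2\eps},\qquad D=\theta(x)-|y|^2,\qquad Y=y-ce^{\alpha(\zeta-T)} .
\]
Then $h=D/|\cos\eps\zeta|^2$, so $X=\{D>0\}$. Also
\begin{equation}\label{eq.theta}
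\frac2\pi\min(x,T-x)\leq\theta(x)\leq\min(x,T-x),\qquad \frac D{\theta(x)}=1-\frac{|z|^2}{\re w}.
\end{equation}
Formula \eqref{eq.k} becomes
\begin{equation}\label{eq.kstrip}
k(p_1,p_2)=\frac{4D(p_1)D(p_2)}{\left|\eps^{-1}\sin\eps(\zeta_1+\overline\zeta_2)-2y_1\overline y_2\right|^2}.
\end{equation}

We use two elements of $G_L$, given in strip coordinates by
\[
\gamma(\zeta,y)=(\zeta+i\kappa,\mu y),\quad\mu=\lambda e^{i\alpha\kappa},
\qquad\text{and}\qquad \sigma(\zeta,y)=(T-\zeta,y).
\]
Both preserve $D$, and $Y\circ\gamma^q=e^{iq\alpha\kappa}Y$. The curve $Y=0$ gives the bent annulus mentioned in the introduction. Its far end is described by the elements $\psi,t\in G$ defined, in the coordinates $(w,z)$, by
\[
\psi(w,z)=\sigma\left(qw+2c\sqrt q\,z+c^2,\ \sqrt q\,z+c\right),\qquad t=\psi\iota .
\]
For $p\in X$ we write $(\widetilde w,\widetilde z)=\psi^{-1}p$ and $\zeta'=T-\zeta$. The following lemma says that each end of the annulus looks like a standard cusp. It is proved in Appendix \ref{app}.

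\begin{lemma}\label{lemma.ends}
The following hold as $T\to\infty$.
\begin{itemize}
\item[(i)] Uniformly for bounded $(w,z)$, the differences $\zeta-w$, $y-z$, $Y-z$ and $D-h$ tend to zero.
\item[(ii)] For each fixed $C$, uniformly on the region $|\zeta'|\leq Cc^2$, $|y|\leq Cc$,
\begin{gather*}
\sqrt q\,\widetilde z=y-c+o(1)=Y+o(1),\qquad q\widetilde w=\zeta'-2cy+c^2+o(1),\\
D=(1+o(1))\,q\,h(\widetilde w,\widetilde z),
\end{gather*}
and $\gamma^{-q}$ changes $(\widetilde w,\widetilde z)$ by $(i\kappa,0)+o(1)$. If $(\widetilde w,\widetilde z)$ is bounded, then $\zeta'=c^2+O(c)$ and $y=c+O(1)$.
\item[(iii)] $\gamma\to a$ and $t^{-1}\gamma^{-q}t\to b$ in $G$.
\end{itemize}
\end{lemma}

We next attach a new model along $\gamma$. Put
\[
\kappa'=2\cosh(\eps\kappa/2),\qquad\lambda'=-\mu,\qquad P'=P(\kappa',\lambda')=\langle a',b'\rangle .
\]
For large $T$ this is a model, and $\kappa'\to2$ as $T\to\infty$. In the form \eqref{eq.GL}, $\gamma$ has trace $2\cosh\eps\kappa$ and multiplier $\mu$. The product $a'b'$ has trace $-2\cosh\eps\kappa$ and multiplier $-\mu$. Changing all five signs in \eqref{eq.GL} does not change the map, so there is $f\in G_L$ with
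\[
fa'b'f^{-1}=\gamma .
\]
The map $f$ preserves the orientation of $L$, and $\gamma$ moves the side $x=0$ of the strip upward. Hence $f$ takes the arc $I$ of $P'$ to that side. The funnel of $fP'f^{-1}$ is therefore $\{x<T/2\}/\langle\gamma\rangle$.

\subsection{Marked Groups}

Let $F$ be the free group on letters $\sa,\sbb$. A \emph{marked group} is a countable group $H\supset F$ together with a homomorphism $\rho:H\to G$. A model is a marked group with $H=F$. We put $\|H\|=\sum_{g\in H}\mass(\rho(g))$, and measure the distance from $H$ to a model by
\[
\mathfrak d(H,P)=d_G(\rho(\sa),a)+d_G(\rho(\sbb),b)+\big|\|H\|-\|P\|\big|+\sup_{g\in H}\dist\left(\rho(g)o,\overline{Po}\right).
\]

Given a marked group $(H',\rho')$ with marking $\sa',\sbb'$, define a marked group $H=\Phi_T(H')$ by
\begin{gather*}
H=H'*\langle\st\rangle,\qquad\sa=\sa'\sbb',\qquad\sbb=\st^{-1}\sa^{-q}\st,\\
\rho|_{H'}=f\rho'f^{-1},\qquad\rho(\st)=t .
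\end{gather*}
The elements $\sa,\sbb$ generate a free group of rank two, as required. If $H'=P'$, then $\rho(\sa)=\gamma$. We will show that $\Phi_T(H')$ is close to $P$ when $T$ is large and $H'$ is close enough to $P'$.

\section{Poisson Sums and Multiple Scattering}\label{sec.scat}

Let $H=\Phi_T(H')$. For $e\in\{a,b\}$, let $\overline e$ be the other element of $\{a,b\}$. The \emph{letters} of $H$ of \emph{type} $(a,a)$, $(b,b)$, $(a,b)$ and $(b,a)$ are, respectively, the elements of
\[
H'\setminus\{1\},\qquad\st^{-1}(H'\setminus\{1\})\st,\qquad H'\st,\qquad\st^{-1}H'.
\]
A letter of type $(e,e')$ has \emph{left type} $e$ and \emph{right type} $e'$, and its inverse has type $(e',e)$. The letters $\sa^n$ and $\sbb^n$, $n\neq0$, are called \emph{principal}.

A word in the letters is \emph{reduced} if the right type of each letter differs from the left type of the next. Every element $g\neq1$ of $H$ is represented by a reduced word. To see this, write $g=g_0\st^{\pm1}g_1\cdots\st^{\pm1}g_n$ in normal form. Attach each $\st$ to its left neighbor and each $\st^{-1}$ to its right neighbor. Then discard the first or last factor if it is trivial.

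Let $\Omega_e=\{e^no:n\neq0\}\cup\{\xi_e\}$, and write $e(l)$ for the left type of a letter $l$. We measure the difference between the letters of $H$ and the powers of $a$ and $b$ by
\begin{align*}
\mathfrak e(H)={}&d_G(\rho(\sa),a)+d_G(\rho(\sbb),b)+\sup_l\dist\left(\rho(l)o,\Omega_{e(l)}\right)\\
&+\Big|\sum_l\mass(\rho(l))-\sum_{n\neq0}\big(\mass(a^n)+\mass(b^n)\big)\Big|,
\end{align*}
where $l$ runs over all letters.

\subsection{Scattering by One Model}

In this subsection $H'=P'$, and we write $Q=fP'f^{-1}\subset G_L$. The next lemma is our use of the identity $\mathcal P(1)1=1$.

\begin{lemma}\label{lemma.poisson}
Let $p\in X$ satisfy $x(p)<T-\kappa/2$. Then $x(gp)\geq T-\kappa/2$ for all $g\in Q\setminus\langle\gamma\rangle$, and
\[
\sum_g\big(T-x(gp)\big)\leq x(p),
\]
where the sum is over the nontrivial cosets in $\langle\gamma\rangle\backslash Q$.
\end{lemma}

\begin{proof}
The projection $(w,z)\mapsto w$ commutes with $G_L$, so we may assume $p\in L$. In the metric of curvature $-1$, the boundary geodesic of the funnel has length $2\eps\kappa$. By the collar lemma \cite[Chapter 4]{Bus}, its collar of half-width $W$, where $\sinh W\sinh\eps\kappa=1$, is embedded. The inner boundary of this collar is the curve
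\[
T-x=\frac{\arctan(\sinh\eps\kappa)}{2\eps}\leq\frac\kappa2 .
\]
The union of the collar and the funnel is an embedded annulus. This proves the first assertion.

The Poisson integral of the indicator function of the side $x=0$ is $1-x/T$. The translates of this side by the elements $g^{-1}$, $g\in\langle\gamma\rangle\backslash Q$, are disjoint, and the Poisson integral of $1$ is $1$. Hence the sum of $1-x(gp)/T$ over all cosets is at most $1$. Now remove the trivial coset.
\end{proof}

\begin{proposition}\label{prop.scatter}
$\mathfrak e(\Phi_T(P'))\to0$ as $T\to\infty$.
\end{proposition}

\begin{proof}
The first two terms of $\mathfrak e$ tend to zero by Lemma \ref{lemma.ends}(iii). Put $p_a=o$ and $p_b=to=\sigma(q+c^2,c)$. The letter of type $(e,e')$ associated with $g\in Q$ has mass $k(p_e,gp_{e'})$. Both points have real strip coordinates, and
\begin{gather*}
x(p_a)\to1,\qquad y(p_a)=0,\qquad D(p_a)\to1,\\
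x':=T-x(p_b)\sim c^2,\qquad y(p_b)\sim c,\qquad y(p_b)\leq c,\qquad D(p_b)\to q .
\end{gather*}

For two points $p_1,p_2$, put $s=x_1+x_2$, $s^*=\min(s,2T-s)$ and $\tau=\im(\zeta_1-\zeta_2)$. Then
\[
|\eps^{-1}\sin\eps(s+i\tau)|^2=\eps^{-2}(\sin^2\eps s+\sinh^2\eps\tau)\geq(2s^*/\pi)^2+\tau^2 .
\]
Summing \eqref{eq.kstrip} over $\tau$ in a coset of $\kappa\mathbb Z$, we obtain
\begin{equation}\label{eq.cyclic}
\sum_{n\in\mathbb Z}k(p_1,\gamma^np_2)\leq\frac{CD(p_1)D(p_2)}{s^*}\qquad\text{if }s^*\geq\max(1,2\pi|y_1y_2|).
\end{equation}

\emph{Elements outside $\langle\gamma\rangle$.} The quotient $D/\theta(x)$ is invariant under $G_L$ by \eqref{eq.theta}. It equals $1$ at $p_a$ and $q/(q+c^2)$ at $p_b$. Since $\theta(x)\leq T-x$, Lemma \ref{lemma.poisson} gives, for either choice of $e'$,
\[
\sum_gD(gp_{e'})\leq CT/c^2 ,
\]
the sum being over nontrivial cosets. For each such $g$ we have $|y(gp_{e'})|^2\leq\kappa/2$. The pair $p_e,gp_{e'}$ therefore has $s^*\geq c^2/2$ and $|y_1y_2|\leq Cc$. By \eqref{eq.cyclic},
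\begin{equation}\label{eq.main}
\sum_{g\in Q\setminus\langle\gamma\rangle}k(p_e,gp_{e'})\leq\frac{CT}{c^4}=CT^{-1/5}.
\end{equation}

\emph{Elements of $\langle\gamma\rangle$.} If $e\neq e'$, then \eqref{eq.cyclic} gives total mass $O(1/T)$. If $e=e'=a$, the letters are principal, and $k(p_a,\gamma^np_a)\leq C/n^2$.

Let $e=e'=b$, and write $y=y(p_b)$. By \eqref{eq.kstrip}, applied after the symmetry $\sigma$, we have $k(p_b,\gamma^np_b)\leq C/|N_n|^2$, where
\[
N_n=\eps^{-1}\sin\eps(2x'+in\kappa)-2y^2\overline\mu^{\,n}.
\]
Since $y^2<\theta(x')$ and $\cos2\eps x'\to1$,
\[
\re N_n\geq2y^2(1-\re\mu^n),\qquad|\im N_n|\geq\tfrac34|n|\kappa-2c^2|\im\mu^n| .
\]
Recall that $\alpha c^2\to0$. If $q$ divides $n$, the letter is principal and $|\im\mu^n|\leq\alpha\kappa|n|$, so that $|N_n|\geq|n|$. Suppose that $q$ does not divide $n$. If $|n|\kappa\geq8c^2$, then again $|N_n|\geq|n|$. If $|n|\kappa<8c^2$, then $\mu^n=\lambda^n+o(1)$ stays away from $1$, so $|N_n|\geq c^2/C$. Hence these $n$ contribute $O(c^{-2})$ in total.

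Thus the non-principal letters have total mass tending to zero. The principal letters converge one by one to $a^n$ and $b^n$, and their masses are at most $C/n^2$. So the last term of $\mathfrak e$ tends to zero.

\emph{Positions.} Consider letters $l_T$ of type $(e,e')$, associated with $g_T\in Q$, along a sequence $T\to\infty$. After passing to a subsequence, either $l_T$ is a fixed principal letter or its mass tends to zero. In the first case $\rho(l_T)o$ converges to a point of $\Omega_e$. In the second case we claim that $\rho(l_T)o\to\xi_e$.

If not, then along a subsequence the point $g_Tp_{e'}$ has bounded coordinates $(w,z)$, if $e=a$, or bounded coordinates $(\widetilde w,\widetilde z)$, if $e=b$. By Lemma \ref{lemma.ends}, $x(g_Tp_{e'})<T-\kappa/2$. Hence $g_T\in\langle\gamma\rangle$ by Lemma \ref{lemma.poisson}, and $D(g_Tp_{e'})=D(p_{e'})$ is bounded below. By Lemma \ref{lemma.ends} again, $\rho(l_T)o$ stays in a compact subset of $X$. This is impossible, because the mass tends to zero.
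\end{proof}

The estimate survives a small perturbation of $P'$.

\begin{lemma}\label{lemma.usc}
Fix $T$. If $\mathfrak d(H_i',P')\to0$, then $\limsup_i\mathfrak e(\Phi_T(H_i'))\leq\mathfrak e(\Phi_T(P'))$.
\end{lemma}

\begin{proof}
The homomorphisms $\rho_i'$ converge on $\langle\sa',\sbb'\rangle$, and $\|H_i'\|\to\|P'\|$. So for every $\beta>0$ there is a finite subset of $\langle\sa',\sbb'\rangle$ whose complement in $H_i'$ has mass less than $\beta$ for large $i$. Since $T$ is fixed, the mass of a letter is at most a constant times the mass of the associated element of $H_i'$. Hence the total mass of the letters converges.

Suppose that $g_i\in H_i'$ takes each value in $\langle\sa',\sbb'\rangle$ only finitely often. Then $\mass(\rho_i'(g_i))\to0$. Every accumulation point of $\rho_i'(g_i)o$ thus lies in $\overline{P'o}\cap\partial X$, the limit set of $P'$. The same is true with $o$ replaced by any fixed point of $X$, and every orbit of $P'$ accumulates on the whole limit set. This gives the required bound for the supremum in $\mathfrak e$.
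\end{proof}

\subsection{Summing Over Words}

Define compact subsets of $\overline X$ by
\[
E_a=\{|w|\geq1\}\cup\{\infty\},\quad E_a'=\{|w|\geq\kappa/2\}\cup\{\infty\},\quad E_b=\iota E_a,\quad E_b'=\iota E_a'.
\]
Then $o\in E_e$, $E_e'\subset E_e$, and $E_e'\cap E_{\overline e}=\emptyset$. The point $\xi_e$ is interior to $E_e'$. Since $\kappa-1>\kappa/2$, each $e^n$ with $n\neq0$ maps $E_{\overline e}$ into the interior of $E_e'$.

\begin{proposition}\label{prop.words}
For every $\eta>0$ there is $\beta>0$ with the following property. If $H=\Phi_T(H')$ and $\mathfrak e(H)<\beta$, then $\mathfrak d(H,P)<\eta$, and
\begin{equation}\label{eq.pingpong}
\rho(g)o\in E_e'\quad\text{for every reduced word $g$ whose first letter has left type $e$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $(H_i,\rho_i)$ be a sequence of such marked groups with $\mathfrak e(H_i)\to0$. We must show that $\mathfrak d(H_i,P)\to0$ and that \eqref{eq.pingpong} holds for large $i$.

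Call a sequence of letters $l_i\in H_i$ of a fixed type $(e,e')$ \emph{escaping} if it equals each principal letter only finitely often. The principal letters converge, and so does the total mass of the letters. Therefore $\mass(\rho_i(l_i))\to0$ for an escaping sequence. It follows that $\rho_i(l_i)o\to\xi_e$ and $\rho_i(l_i)^{-1}o\to\xi_{e'}$. By \eqref{eq.product},
\begin{equation}\label{eq.escape}
\rho_i(l_i)\to\xi_e\quad\text{uniformly on }E_{\overline{e'}} .
\end{equation}
Every sequence of letters has a subsequence which is either escaping or a constant principal letter. Hence, for large $i$, every letter of type $(e,e')$ maps $E_{\overline{e'}}$ into $E_e'$. Induction on the length of the word gives \eqref{eq.pingpong}.

Suppose that a reduced word is split into two nonempty words $g,g'$. Then $\rho_i(g)^{-1}o$ and $\rho_i(g')o$ lie one in each of the disjoint compact sets $E_a'$ and $E_b'$. By \eqref{eq.product},
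\begin{equation}\label{eq.submult}
\begin{gathered}
\mass(\rho_i(gg'))\leq C_0\,\mass(\rho_i(g))\,\mass(\rho_i(g')),\\
|\rho_i(gg')o-\rho_i(g)o|^2\leq C_0\,\mass(\rho_i(g)),
\end{gathered}
\end{equation}
with $C_0$ independent of $i$.

Let $S_n^i$ be the total mass of the reduced words of length $n$ in $H_i$. Let $S_n$ be the total mass in $P$ of the alternating products of $n$ nonzero powers of $a$ and $b$. For fixed $n$ we have $S_n^i\to S_n$. Indeed, words formed from a given finite set of principal letters converge. By \eqref{eq.submult}, the remaining words have total mass at most $nC_0^{n-1}(S_1^i)^{n-1}$ times the mass of the remaining letters.

By \eqref{eq.Pfinite} there is $N$ with $C_0S_N<1/2$. For large $i$, \eqref{eq.submult} then gives $S^i_{n+N}\leq\frac12S_n^i$ for all $n\geq1$. By dominated convergence,
\[
\limsup_i\|H_i\|\leq1+\sum_nS_n=\|P\| .
\]
Fatou's lemma gives $\liminf_i\|H_i\|\geq\|P\|$.

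It remains to show that if $g_i\in H_i$ and $\rho_i(g_i)o\to p$, then $p\in\overline{Po}$. Write $g_i$ as a reduced word. After taking a diagonal subsequence, for each $n$ the $n$th letter is eventually absent, or eventually a constant principal letter, or escaping.

Suppose that for some $n$ it is not constant, and take the least such $n$. By \eqref{eq.escape}, $p$ is of the form $go$ or $g\xi_e$ with $g\in P$. Otherwise, the first $n$ letters define distinct elements $g^{(n)}\in P$, and \eqref{eq.submult} gives $|p-g^{(n)}o|^2\leq C_0\mass(g^{(n)})\to0$. In both cases $p\in\overline{Po}$.
\end{proof}

\section{Analytic Discs and Hulls}\label{sec.hull}

\subsection{A Stable Maximum Principle}

By a \emph{disc} we mean a nonconstant holomorphic map from a neighborhood of the closed unit disc into $X$.

\begin{definition}
Let $Z$ and $O$ be relatively compact open subsets of $X$, and let $\rho:H\to G$ be a homomorphism. We say that $O$ \emph{dominates} $Z$ for $\rho$ if every point of $\overline Z$ is the center of a disc whose boundary lies in $\rho(H)(Z\cup O)$.
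\end{definition}

\begin{lemma}\label{lemma.dom}
Suppose that $O$ dominates $Z$ for $\rho$.
\begin{itemize}
\item[(i)] The same is true for every homomorphism sufficiently close to $\rho$ on a certain finite subset of $H$.
\item[(ii)] If $\|H\|<\infty$, then $\max_{\overline Z}u\leq\max_{\overline O}u$ for every continuous, $\rho(H)$-invariant, plurisubharmonic function $u$ on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Small Euclidean translates of a disc centered at $p$ serve for all points near $p$. Since $\overline Z$ is compact, we can choose all the boundaries inside one compact subset of $\rho(H)(Z\cup O)$. This compact set is covered by finitely many translates of $Z\cup O$. It remains covered when the group elements are slightly perturbed.

(ii) As in \cite{DK}, consider the continuous invariant function
\begin{equation}\label{eq.v}
v(p)=-\sum_{g\in H}k(p,\rho(g)o)=\sum_{g\in H}\left(|\rho(g)^{-1}p|^2-1\right).
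\end{equation}
Each term is strictly plurisubharmonic. So, for $\beta>0$, the value of $u+\beta v$ at the center of a disc is strictly less than its maximum on the boundary. Apply this at a maximum point of $u+\beta v$ in $\overline Z$. We get $\max_{\overline Z}(u+\beta v)<\max_{\overline O}(u+\beta v)$. Now let $\beta\to0$.
\end{proof}

Our discs come from the following standard observation.

\begin{lemma}\label{lemma.disc}
Let $\chi$ be smooth and strictly subharmonic near $w_0\in\mathbb C$, and let $|z_0|\leq e^{\chi(w_0)}$. Then $(w_0,z_0)$ is the center of arbitrarily small analytic discs with boundary in $\{|z|<e^{\chi(w)}\}$.
\end{lemma}

\begin{proof}
By Taylor's formula there is a holomorphic quadratic polynomial $\Pi$ with $\Pi(w_0)=0$ and $\chi(w_0)+\re\Pi<\chi$ in a punctured neighborhood of $w_0$. Take $w\mapsto(w,z_0e^{\Pi(w)})$.
\end{proof}

\subsection{Application to the Models}

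A \emph{funnel curve} of a model $P$ is a closed curve in the funnel of $L/P$ at constant positive distance from its boundary geodesic. A relatively compact open set $O\subset X$ is \emph{admissible} for $P$ if $PO$ contains the preimage in $L$ of a funnel curve. For each model we fix a point $p_P$ on the axis of $ab$.

\begin{proposition}\label{prop.hull}
Let $O$ be admissible for $P$. There is a relatively compact open set $Z_0\subset X$ containing $p_P$ such that, for all large $T$:
\begin{itemize}
\item[(i)] $f^{-1}Z_0$ is admissible for $P'$;
\item[(ii)] $O$ dominates some set $Z\supset Z_0$ for the representation $\sa\mapsto\gamma$, $\st\mapsto t$ of the free group $\langle\sa,\st\rangle$.
\end{itemize}
\end{proposition}

\begin{proof}
We construct one thin tube around the truncated surface $L/P$ and another around the curve $Y=0$. The radii are chosen so that each tube ends inside the other.

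\emph{The two tubes.} Fix $R$ so large that $\{\re w>R/2\}$ and its image under $\iota$ cover disjoint embedded cusp neighborhoods in $L/P$ which do not meet the closed funnel. Let $\Sigma_0\subset L/P$ be the compact pair of pants bounded by the given funnel curve, the horocycle $\re w=2qR$, and the image of that horocycle under $\iota$. Let $L_0\subset L$ be the preimage of $\Sigma_0$.

Solve the Dirichlet problem $(\re w)^2\nabla^2\phi=1$ on $\Sigma_0$, with $\phi=0$ on the two horocycles and $\phi$ equal to a constant on the funnel curve. The harmonic measure of the funnel curve is positive in the interior. So if the constant is large, then
\begin{equation}\label{eq.phi}
e^{\phi(w)}>6q\quad\text{and}\quad e^{\phi(1/w)}>6q\qquad\text{for }R\leq\re w\leq3qR/2 .
\end{equation}
For $r>0$ put $r_1=2q\sqrt R\,r$, and define
\begin{align*}
\mathcal T&=\left\{w\in\operatorname{int}L_0,\ |z|<re^{\phi(w)}\sqrt{\re w}\right\},\\
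\mathcal A&=\left\{D>qR,\ |Y|<r_1e^{(x/T)^2}\right\}.
\end{align*}
The set $\mathcal T$ is invariant under $P$, and $\mathcal A$ is invariant under $\gamma^q$. The functions $\phi+\frac12\log\re w$ and $(x/T)^2$ are strictly subharmonic in $w$ and $\zeta$, respectively. Fix $r$ so small that $re^\phi<1/2$, that $9r_1^2<R/2$, and that the part of $\overline{\mathcal T}$ over the funnel curve lies in $PO$.

Choose a relatively compact open set $W\subset L$ whose $P$-translates cover $L_0$. We require $W$ to contain $p_P$ and the segment $\re w=R$, $0\leq\im w\leq\kappa$. Put
\[
Z_0=\mathcal T\cap\{w\in W\},\qquad Z_1=\mathcal A\cap\{|\im\zeta|<q\kappa\},\qquad Z=Z_0\cup Z_1 .
\]
These sets are relatively compact in $X$. We have $PZ_0=\mathcal T$ and $\langle\gamma^q\rangle Z_1=\mathcal A$, and $Z_0$ does not depend on $T$.

By Lemma \ref{lemma.ends}(i), the arc $x=R$, $0\leq\im\zeta\leq\kappa$, $y=0$ lies in $Z_0$ for large $T$. This arc covers a funnel curve of $fP'f^{-1}$, which proves (i).

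\emph{Points of $\overline Z_0$.} On the compact set
\[
\mathcal C=\left\{\re w=2qR,\ |\im w|\leq\kappa,\ |z|\leq r\sqrt{2qR}\right\}
\]
we have $\sqrt q\,|z|<r_1$ and $h>qR$. By Lemma \ref{lemma.ends}, $\mathcal C$ has a fixed relatively compact neighborhood $N$ such that $N\subset\mathcal A$ and $t(\iota N)=\psi N\subset\mathcal A$ for large $T$.

Lemma \ref{lemma.disc} applies at each point of $\overline Z_0$ that lies over the interior of $L_0$. Every other point of $\overline Z_0$ lies in the open set $P(O\cup N\cup\iota N)$, and there any small disc will do. Thus $O\cup N\cup\iota N$ dominates $Z_0$ for $P$. By Lemmas \ref{lemma.ends}(iii) and \ref{lemma.dom}(i), this remains true for large $T$ when $a,b$ are replaced by $\gamma$ and $t^{-1}\gamma^{-q}t$. Since $N\cup\iota N\subset\langle\gamma,t\rangle Z_1$, each point of $\overline Z_0$ is the center of a disc with boundary in $\langle\gamma,t\rangle(Z\cup O)$.

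\emph{Points of $\overline Z_1$.} Where $D>qR$, apply Lemma \ref{lemma.disc} in the coordinates $(\zeta,Y)$. It remains to show that, for large $T$, every point $p$ with $D=qR$ and $|Y|\leq er_1$ lies in the open set $\langle\gamma,t\rangle Z_0$. Consider
\[
\mathcal C'=\left\{R\leq\re w\leq3qR/2,\ |\im w|\leq q\kappa,\ |z|\leq er_1\right\}.
\]
Since $er_1<6q\sqrt R\,r$, \eqref{eq.phi} shows that $\mathcal C'\cup\iota\mathcal C'\subset\mathcal T$. So a fixed compact neighborhood of this set is covered by finitely many $P$-translates of $Z_0$. By Lemma \ref{lemma.ends}(iii), this neighborhood lies in $\langle\gamma,t\rangle Z_0$ for large $T$. It therefore suffices to show that, after a power of $\gamma^q$ has been applied to $p$, either $p$ or $\psi^{-1}p=\iota t^{-1}p$ is within $o(1)$ of $\mathcal C'$, uniformly in $p$.

We have $|y|\leq c+er_1$, so $\theta(x)=qR+|y|^2\leq2c^2$. By \eqref{eq.theta}, either $x\leq\pi c^2$ or $T-x\leq\pi c^2$. We may assume $|\im\zeta|\leq q\kappa$.

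In the first case $y=Y+o(1)$ is bounded, so $x$ is bounded. Lemma \ref{lemma.ends}(i) gives $|z|\leq er_1+o(1)$ and $h=qR+o(1)$. Hence $p$ is within $o(1)$ of $\mathcal C'$.

In the second case Lemma \ref{lemma.ends}(ii) applies to all the points $\gamma^{qn}p$ with $|n|\leq c^2$. At these points $|\widetilde z|\leq er_1+o(1)$ and $h(\widetilde w,\widetilde z)=R+o(1)$. At $p$ itself $\im y$ is bounded, so $\im\widetilde w=O(c)$. Each application of $\gamma^{\mp q}$ changes $\im\widetilde w$ by $\pm\kappa+o(1)$. After $O(c)$ steps we reach a point with $|\im\widetilde w|\leq\kappa$, and then $(\widetilde w,\widetilde z)$ is within $o(1)$ of $\mathcal C'$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
\emph{Choice of parameters.} We choose inductively models $P_j=\langle a_j,b_j\rangle$, admissible sets $O_j$, and numbers $0<\eta_j\leq1/j$. We start with $P_1=P(5/2,1)$ and any admissible $O_1$. Write $p_j=p_{P_j}$, and let $\ell_j$ be the translation length of $a_jb_j$. We always take $\eta_j$ so small that
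\begin{equation}\label{eq.short}
d(p_j,gg'p_j)\leq2\ell_j\quad\text{whenever }d_G(g,a_j)\leq\eta_j\text{ and }d_G(g',b_j)\leq\eta_j .
\end{equation}

Given $P_j$, $O_j$ and $\eta_j$, let $\beta_j$ be given by Proposition \ref{prop.words}. By Propositions \ref{prop.scatter} and \ref{prop.hull}, we can choose $T_j\geq j$ so that $\mathfrak e(\Phi_{T_j}(P_j'))<\beta_j$ and both conclusions of Proposition \ref{prop.hull} hold. Denote the resulting objects by $q_j$, $t_j$, $f_j$, $Z_{0,j}$ and $Z_j$. Put
\[
P_{j+1}=P_j',\qquad O_{j+1}=f_j^{-1}Z_{0,j}.
\]
By Lemmas \ref{lemma.usc} and \ref{lemma.dom}(i), we can take $\eta_{j+1}$ so small that the following two statements hold.
\begin{itemize}
\item[(A$_j$)] If $\mathfrak d(H',P_{j+1})<\eta_{j+1}$, then $H=\Phi_{T_j}(H')$ satisfies $\mathfrak d(H,P_j)<\eta_j$ and \eqref{eq.pingpong}.
\item[(B$_j$)] If $g,g'$ are at distance at most $\eta_{j+1}$ from $a_{j+1},b_{j+1}$, respectively, then $O_j$ dominates $Z_j$ for the group generated by $f_jgg'f_j^{-1}$ and $t_j$.
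\end{itemize}
Since $T_j\to\infty$, the parameters $\kappa_j$ tend to $2$, and $\ell_j\to0$.

\emph{The group.} For each $n$, put $H_n^n=P_n$, and put $H_j^n=\Phi_{T_j}(H_{j+1}^n)$ for $j<n$. Downward induction with (A$_j$) gives $\mathfrak d(H_j^n,P_j)<\eta_j$. In particular $\|H_1^n\|\leq\|P_1\|+1$.

As an abstract group, $H_j^n$ is free on $\st_j,\dots,\st_{n-1},\sa_n,\sbb_n$. It embeds in $H_j^{n+1}$ through the relations
\[
\sa_n=\sa_{n+1}\sbb_{n+1},\qquad\sbb_n=\st_n^{-1}\sa_n^{-q_n}\st_n .
\]
Let $\Gamma_j=\bigcup_nH_j^n$ and $\Gamma=\Gamma_1$. Then $\Gamma$ is non-abelian and its finitely generated subgroups are free.

Under the homomorphism of $H_j^n$, the image of $\st_j$ is $t_j$ for all $n>j$, and the images of $\sa_j,\sbb_j$ stay within $\eta_j$ of $a_j,b_j$. Along a diagonal subsequence of $n$, these homomorphisms therefore converge pointwise to homomorphisms $\rho_j:\Gamma_j\to G$. With $\rho=\rho_1$ and $F_j=f_1\cdots f_{j-1}$, we have $\rho|_{\Gamma_j}=F_j\rho_jF_j^{-1}$. By Fatou's lemma,
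\[
\sum_{g\in\Gamma}\mass(\rho(g))\leq\|P_1\|+1 .
\]
Hence $\rho$ has discrete image and finite kernel. Since $\Gamma$ is torsion-free, $\rho$ is injective. We identify $\Gamma$ with its image, which is non-elementary. This proves the convergence in (b). The function \eqref{eq.v} proves (c).

\emph{The hull.} By (B$_j$), the set $F_jO_j$ dominates $F_jZ_j$ for $\Gamma$. Moreover
\[
F_{j+1}O_{j+1}=F_jZ_{0,j}\subset F_jZ_j .
\]
Let $u$ be a continuous, $\Gamma$-invariant, plurisubharmonic function on $X$. By Lemma \ref{lemma.dom}(ii) and induction, $u\leq\max_{\overline O_1}u$ on every $F_jZ_j$. Let $K$ be the image of $\overline O_1$ in $M_\Gamma$. Then $\widehat K$ contains the images of all the points $F_jp_j$.

By \eqref{eq.short}, the nontrivial element $\sa_j\sbb_j$ of $\Gamma$ moves $F_jp_j$ a distance at most $2\ell_j$, which tends to zero. The injectivity radius of $M_\Gamma$ has a positive lower bound on each compact set. Hence $\widehat K$ is not compact, which proves (d).

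\emph{Absence of parabolic elements.} Call a reduced word in the letters of $\Gamma_j=\Gamma_{j+1}*\langle\st_j\rangle$ \emph{cyclically reduced at level $j$} if its square is also a reduced word. Property \eqref{eq.pingpong} passes to the limit $\rho_j$, because the sets $E_e'$ are closed. For a cyclically reduced word $g$, the forward and backward orbits of $o$ under $\rho_j(g)$ thus lie in disjoint compact subsets of $\overline X$. So $g$ is not parabolic. It is not elliptic because $\Gamma$ is discrete and torsion-free. Hence it is loxodromic.

Now let $1\neq g\in H_1^n$. Use cyclically reduced normal forms in the successive free products, and group their factors into letters as in section \ref{sec.scat}. We find that $g$ is conjugate either to a cyclically reduced word at some level $j<n$, or to an element of $\langle\sa_n,\sbb_n\rangle$. In the latter case, $g$ is conjugate to a cyclically reduced word at level $n$ or to a power of $\sa_n$ or $\sbb_n$. Such a power is conjugate in $\Gamma$ to a nonzero power of $\sa_{n+1}\sbb_{n+1}$, which is cyclically reduced at level $n+1$. This proves (a).

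\emph{The critical exponent.} We have shown that $\delta(\Gamma)\leq2$. Equality follows from (d) and \cite{SBQ}. We also give a direct proof, using a potential of the kind considered in \cite{CMW,Sar}.

Suppose that $\delta(\Gamma)<2s$ with $0<s<1$, and put
\[
V=-\log\sum_{g\in\Gamma}k(\cdot,go)^s .
\]
For each $p\in X$, the function $\varphi=-\log k(\cdot,p)$ satisfies $i\partial\overline\partial\varphi=\omega$ and $i\partial\varphi\wedge\overline\partial\varphi\leq\omega$. Here $\omega$ is a fixed positive multiple of the K\"ahler form. Differentiating term by term, we see that $V$ is Lipschitz and that $i\partial\overline\partial V\geq s(1-s)\omega$.

A subsequence of the functions $V\circ F_j-V(F_jo)$ converges locally uniformly on $L$. The limit is Lipschitz and satisfies the same inequality in the sense of distributions. Since $\eta_j\to0$ and $\kappa_j\to2$, it is invariant under $w\mapsto w+2i$ and $1/w\mapsto1/w+2i$. These two maps uniformize the thrice-punctured sphere, which has finite area. On that surface there are cutoff functions $\chi_n\uparrow1$ with $\int|d\chi_n|\,\omega\to0$. Testing the inequality against $\chi_n$ gives $s(1-s)\int\omega\leq0$, a contradiction. This completes the proof of (b), and of the theorem for $m=2$.

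\emph{Higher dimensions.} Each $H_1^n$ is free of finite rank. So the restriction of $\rho$ to $H_1^n$ has a finite, nonempty set of lifts to $\operatorname{SU}(2,1)$. By compactness, $\rho$ itself lifts. Composing with the standard inclusion $\operatorname{SU}(2,1)\subset\operatorname{SU}(m,1)$, we obtain an action of $\Gamma$ on $\mathbb B^m$ that extends its action on a totally geodesic $\mathbb B^2$.

Properties (a) and (b) are unchanged, and formula \eqref{eq.v} on $\mathbb B^m$ gives (c). Finally, $\mathbb B^2/\Gamma$ is a closed complex submanifold of $\mathbb B^m/\Gamma$. The hull of $K$ in the former is contained in its hull in the latter, which gives (d).
\end{proof}

\appendix

\section{The Two Ends of the Annulus}\label{app}

We prove Lemma \ref{lemma.ends}. Our choice of $c$ and $\alpha$ gives
\begin{equation}\label{eq.sizes}
\eps^2c^6=O(T^{-1/5}),\qquad\alpha c^3=T^{-1/20},\qquad ce^{-\alpha T}=T^{3/10}e^{-T^{1/20}}\to0 .
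\end{equation}
For $|\eps\zeta|\leq1/2$ we have
\begin{equation}\label{eq.taylor}
\eps^{-1}\tan\eps\zeta=\zeta+O(\eps^2|\zeta|^3),\qquad\cos\eps\zeta=1+O(\eps^2|\zeta|^2),
\end{equation}
and there is a similar expansion for the arctangent. Part (i) follows from \eqref{eq.taylor} and the last relation in \eqref{eq.sizes}.

For part (ii), let $(w_1,z_1)$ be the Siegel coordinates of $\sigma p$. This point has strip coordinates $(\zeta',y)$. By the definition of $\psi$,
\[
\sqrt q\,\widetilde z=z_1-c,\qquad q\widetilde w=w_1-2cz_1+c^2,\qquad q\,h(\widetilde w,\widetilde z)=h(w_1,z_1)=\frac D{|\cos\eps\zeta'|^2}.
\]
In the region $|\zeta'|\leq Cc^2$, $|y|\leq Cc$, the expansions \eqref{eq.taylor} give
\[
w_1=\zeta'+O(\eps^2c^6),\qquad z_1=y+O(\eps^2c^5).
\]
Also $Y=y-ce^{-\alpha\zeta'}=y-c+O(\alpha c^3)$. With \eqref{eq.sizes}, this proves the displayed formulas in (ii).

The map $\gamma^{-q}$ adds $iq\kappa$ to $\zeta'$ and multiplies $y$ by $e^{-iq\alpha\kappa}$. It thus changes $y$ by $O(\alpha c)$, and $cy$ by $O(\alpha c^2)=o(1)$. Hence it changes $(\widetilde w,\widetilde z)$ by $(i\kappa,0)+o(1)$.

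If $(\widetilde w,\widetilde z)$ is bounded, then $w_1=c^2+O(c)$ and $z_1=c+O(1)$. Therefore
\[
\zeta'=\eps^{-1}\arctan(\eps w_1)=c^2+O(c),\qquad y=z_1\cos\eps\zeta'=c+O(1).
\]

Finally, (i) shows that $\gamma\to a$ locally uniformly on $X$, and (ii) shows that $\psi^{-1}\gamma^{-q}\psi\to b_0$ locally uniformly. Since $t=\psi\iota$, this proves (iii).

\end{document}
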